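\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem,hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\op}{o_{\pp}}
\newcommand{\plim}{\stackrel{\pp}{\longrightarrow}}
\newcommand{\dlim}{\stackrel{d}{\longrightarrow}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Degree correlations in the erased configuration model:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the mean degree $a(k)$ of the neighbors of degree-$k$ vertices in the erased configuration model with degree exponent $\tau\in(2,3)$. By a theorem of Stegehuis, $a(k)$ is flat, with stable fluctuations, for $k\ll n^{(\tau-2)/(\tau-1)}$, and is asymptotic to a constant times $(n/k)^{3-\tau}$ for larger $k$. We give a short and self-contained proof. One second moment computation, the same for every $k$, reduces $a(k)$ to a sum of i.i.d.\ random variables. Both regimes then follow by taking Laplace transforms.
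\end{abstract}

\section{Introduction}
In many scale-free networks, the neighbors of a hub have smaller degrees on average than the neighbors of an ordinary vertex. This effect is measured by the average nearest neighbor degree $a(k)$ of the vertices of degree $k$~\cite{pvv}. Some decay of $a(k)$ is forced by the absence of multiple edges, since a hub can be joined to each other hub only once. The erased configuration model~\cite{bollobas,britton} is a null model that isolates this mechanism.

Yao, van der Hoorn and Litvak~\cite{yao} proved a stable limit law for $a(k)$ in the configuration model with infinite-variance degrees, and transferred it to the erased model for fixed $k$. Stegehuis~\cite[Theorem 2.1]{stegehuis} found the whole curve $k\mapsto a(k)$ in the erased model: a random plateau, followed by a deterministic power law. More recently, local convergence has given general limit theorems for $a(k)$~\cite{patularu}, but these require fixed $k$ and uniformly integrable squared degrees. We know of no other proof of Stegehuis's theorem than the original one.

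That proof treats the two parts of the curve by different methods. For small $k$, it couples the degrees of the neighbors to an i.i.d.\ sample. For large $k$, it separates major from minor contributions, and analyzes the former through a conditional expectation, a random measure and a conditional variance. It relies on earlier papers for the coupling bound, the connection probabilities and the effect of erasure on the degrees.

Here we analyze the graph only once. The argument makes no distinction between small and large $k$, does not split the neighbors by degree, and uses no earlier result on random graphs. The two regimes appear only when we evaluate a sum of independent random variables.

\section{Main results}
Let $G$ be a simple graph on $[n]=\{1,\dots,n\}$. For an integer $k\ge1$ and $\varepsilon\ge0$, let $I$ be the set of integers in $[k(1-\varepsilon),k(1+\varepsilon)]$, which we call the \emph{window}. Let $M$ be the set of vertices whose degree in $G$ lies in $I$. Following~\cite{stegehuis}, we put
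\begin{equation}\label{eq:a}
a_\varepsilon(k,G)=\frac1{k|M|}\sum_{v\in M}\ \sum_{j\sim v}\deg_G(j),
\end{equation}
with the value $0$ if $M$ is empty.

\subsection{The erased configuration model}
Let $D,D_1,\dots,D_n$ be i.i.d.\ nonnegative integers with mean $\mu$ and
\begin{equation}\label{eq:tail}
p(d):=\pp(D=d)=(c+o(1))\,d^{-\tau}\quad(d\to\infty),\qquad c>0,\quad \tau\in(2,3).
\end{equation}
Vertex $j$ receives $D_j$ half-edges, and vertex $n$ receives one extra half-edge if the total is odd. The half-edges are matched uniformly at random. Deleting loops and merging parallel edges gives the erased configuration model (ECM) $G_n$.

We let $k=k_n$ and $\varepsilon=\varepsilon_n$ depend on $n$, and write $m=n\,\pp(D\in I)$ for the expected number of sampled degrees in the window. Our assumption on the window is
\begin{equation}\label{eq:window}
\varepsilon_n\to0,\qquad m\to\infty,\qquad km\gg n^{(\tau-2)/(\tau-1)}.
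\end{equation}
It replaces a misprinted condition in~\cite{stegehuis}, as explained in Section~\ref{sec:disc}.

\paragraph{Stable random variables.}
For $\alpha\in(0,1)$, let $\mathcal S_\alpha$ have the stable law $\mathcal S_\alpha(1,1,0)$. This is the law on $(0,\infty)$ with $\ee[\me^{-\lambda\mathcal S_\alpha}]=\exp(-\lambda^\alpha/\cos(\pi\alpha/2))$ for $\lambda\ge0$~\cite[Proposition 1.2.12]{st}.

\begin{theorem}[$a(k)$ in the ECM, after Stegehuis]\label{thm:main}
Assume \eqref{eq:tail} and \eqref{eq:window}. In both cases below, $M$ is non-empty with high probability.
\begin{enumerate}[label=(\roman*)]
\item If $k\ll n^{(\tau-2)/(\tau-1)}$, then
\[
\frac{a_{\varepsilon_n}(k,G_n)}{n^{(3-\tau)/(\tau-1)}}\dlim\frac1\mu\left(\frac{2c\,\Gamma(\frac52-\frac\tau2)}{(\tau-1)(3-\tau)}\cos\frac{\pi(\tau-1)}4\right)^{2/(\tau-1)}\mathcal S_{(\tau-1)/2}.
\]
\item If $n^{(\tau-2)/(\tau-1)}\ll k\ll n^{1/(\tau-1)}$, then
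\[
\frac{a_{\varepsilon_n}(k,G_n)}{n^{3-\tau}k^{\tau-3}}\plim-c\mu^{2-\tau}\Gamma(2-\tau).
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:joint}
For finitely many sequences $k$ as in (i), the convergence is joint, with the same stable random variable in every coordinate.
\end{remark}

\subsection{Sketch of the proof}
Define
\begin{equation}\label{eq:s}
q_j=1-\me^{-kD_j/(\mu n)},\qquad s=\sum_{j\in[n]}D_jq_j.
\end{equation}
The approximation $a(k)\approx s/k$ is the heuristic of~\cite[Section 2.2]{stegehuis}. We prove it directly.

The idea is to list the potential neighbors of a vertex $v$ \emph{before} sampling $D_v$. Put the half-edges of the other vertices in random order, and let $v$ take the first $D_v$ of them. The number of distinct vertices met grows by steps of $0$ or $1$, and steps of $0$ are rare. So there is typically exactly one value of $D_v$ that gives $v$ precisely $l$ neighbors, and this value is $(1+o(1))l$. Hence $v$ has degree $l$ with probability about $p(l)$, whichever vertices come first in the list. Moreover, $j$ is among the first $l\approx k$ vertices with probability about $q_j$. Doing this for one vertex and for two vertices gives the first two moments of both the numerator and the denominator of~\eqref{eq:a}.

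\subsection{Discussion}\label{sec:disc}
\paragraph{The window.}
The arXiv version of~\cite{stegehuis} asks for $\varepsilon_n\to0$ and $n^{-1/(\tau-1)}k\varepsilon_n\to\infty$. These cannot both hold when $k\ll n^{1/(\tau-1)}$. The natural correction is $n^{1/(\tau-1)}k^{-1}\varepsilon_n\to\infty$, where a bounded $k$ is understood to be a possible value of $D$. By~\eqref{eq:m} below, this gives $m\gg(n^{1/(\tau-1)}/k)^{\tau-2}$, and hence implies~\eqref{eq:window}.

The purpose of the condition in~\cite{stegehuis} is to make the window non-empty. The window contains a sampled degree with high probability exactly when $m\to\infty$. In part (ii) we ask no more than this, since the last condition in~\eqref{eq:window} is then automatic. In part (i) the last condition cannot be dropped: Section~\ref{sec:narrow} shows that the statement is false without it. Note also that \eqref{eq:window} allows $\varepsilon_n=0$.

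\paragraph{Other null models.}
The paper~\cite{stegehuis} also adapts its argument to rank-1 inhomogeneous and hyperbolic random graphs. We do not treat those companion results.

\section{Average nearest neighbor degree in the ECM}
\subsection{Preliminaries}
We write $b=n^{1/(\tau-1)}$, so that the threshold in Theorem~\ref{thm:main} is $n/b$. Throughout, $n$ is large, and w.h.p.\ means with probability tending to one. All that we need about the graph is the following proposition, which is proved in Section~\ref{sec:prop}.

\begin{proposition}[Reduction to an i.i.d.\ sum]\label{prop:main}
If $k\ll b$ and \eqref{eq:window} holds, then
\[
|M|=(1+\op(1))\,m\qquad\text{and}\qquad a_{\varepsilon_n}(k,G_n)=(1+\op(1))\,s/k.
\]
\end{proposition}

We first deduce the theorem. If $\varphi$ is continuous and $0\le\varphi(x)\le C\min(x,x^2)$, then
\begin{equation}\label{eq:riemann}
t^{\tau-1}\,\ee[\varphi(D/t)]=\frac1t\sum_{d\ge1}\varphi(d/t)\,(d/t)^{-\tau}\,d^\tau p(d)\longrightarrow c\int_0^\infty\varphi(x)x^{-\tau}\dd x\qquad(t\to\infty).
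\end{equation}
This is dominated convergence, since $\min(x^{1-\tau},x^{2-\tau})$ is decreasing and integrable.

\subsection{Small $k$}
\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and Remark~\ref{rem:joint}]
A union bound gives $\max_jD_j=O_{\pp}(b)$, so that $k\max_jD_j/n\plim0$. Proposition~\ref{prop:main} therefore gives
\begin{equation}\label{eq:flat}
a_{\varepsilon_n}(k,G_n)=(1+\op(1))\,\frac{b^2}{\mu n}\sum_j(D_j/b)^2,
\end{equation}
where $b^2/n=n^{(3-\tau)/(\tau-1)}$. Put $\alpha=(\tau-1)/2$. By \eqref{eq:riemann} with $t=b$ and $\varphi(x)=1-\me^{-\lambda x^2}$,
\[
\ee\big[\me^{-\lambda\sum_j(D_j/b)^2}\big]=\big(1-\ee[\varphi(D/b)]\big)^n\longrightarrow\exp\Big(-\frac{c\,\Gamma(1-\alpha)}{\tau-1}\lambda^\alpha\Big).
\]
Since $\Gamma(1-\alpha)=2\Gamma(\frac52-\frac\tau2)/(3-\tau)$, this proves (i). The sum in~\eqref{eq:flat} does not involve $k$, which proves the remark.
\end{proof}

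\subsection{Large $k$}
\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By \eqref{eq:riemann} with $t=\mu n/k$ and $\varphi(x)=x(1-\me^{-x})$,
\[
A:=\ee[s]=nt\,\ee[\varphi(D/t)]=-(1+o(1))\,c\,\Gamma(2-\tau)\,n\,(\mu n/k)^{2-\tau}.
\]
In particular $A/b\asymp(kb/n)^{\tau-2}\to\infty$. The variable $Z=D_1q_1/A$ has mean $1/n$ and is at most $D_1/A$. So \eqref{eq:riemann} with $t=A$ gives $\ee[\min(Z,Z^2)]=O(A^{1-\tau})=o(1/n)$. Since $|\me^{-x}-1+x|\le\min(x,x^2)$ for $x\ge0$,
\[
\ee[\me^{-\lambda s/A}]=\big(1-\lambda/n+o(1/n)\big)^n\longrightarrow\me^{-\lambda}.
\]
Thus $s/A\plim1$, and Proposition~\ref{prop:main} gives (ii).
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{sec:prop}
Write $I=\{k_-,\dots,k_+\}$, $w=|I|$ and $p(I)=m/n$. Then
\begin{equation}\label{eq:m}
p(I)\asymp wk^{-\tau}.
\end{equation}
For $k$ above a suitable constant this follows from~\eqref{eq:tail}. For the finitely many other values of $k$, we have $I=\{k\}$, and $p(k)>0$ because $m>0$. We fix
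\[
\gamma=\tfrac12(1-2/\tau)^2,\qquad\rho=n^{-\gamma},\qquad K=4k+\lceil8/\gamma\rceil.
\]

\subsection{Sampled and erased degrees}
By \eqref{eq:window}, we can choose $\beta=\beta_n$ with $k+\sqrt n+n/(km)\ll\beta\ll b$. For $r\in\{0,1,2\}$, call the list $(D_j)_{j>r}$ \emph{$\delta$-regular} if
\[
\Delta:=\max_{j>r}D_j\ge\beta\qquad\text{and}\qquad\Big|\frac1n\sum_{j>r}D_j^{\,\theta}-\ee[D^\theta]\Big|\le\delta\quad\text{for }\theta\in\{1,\tau/2\}.
\]
We have $\beta\ll b$ and $\tau/2<\tau-1$. So by \eqref{eq:tail} and the law of large numbers, these lists are $\delta$-regular w.h.p.\ for some $\delta=\delta_n\to0$, which we take to be at least $1/\log n$. Let $\cG$ be the event that the full list is $2\delta$-regular, and let \emph{regular} mean $3\delta$-regular. Since $K<\beta$ and $K^{\tau/2}=o(\delta n)$, on the event $\{D_1,\dots,D_r\le K\}$ we have
\begin{equation}\label{eq:sandwich}
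(D_j)_{j>r}\text{ is $\delta$-regular}\ \Longrightarrow\ \cG\ \Longrightarrow\ (D_j)_{j>r}\text{ is regular}.
\end{equation}

All estimates below are uniform over regular lists. Such a list has $(1+o(1))\mu n$ half-edges. By H\"older's inequality, any $x$ of its vertices own $O(n(x/n)^{1-2/\tau})$ of them. Taking $x=1$ gives $\Delta=O(n^{2/\tau})$, and then
\begin{equation}\label{eq:light}
\text{any $\Delta+1$ vertices own $o(\rho n)$ half-edges.}
\end{equation}
Also, keeping only the largest term and using the choice of $\beta$,
\begin{equation}\label{eq:slarge}
s_r:=\sum_{j>r}D_jq_j\ \ge\ \Delta\big(1-\me^{-k\beta/(\mu n)}\big)\ \gg\ k+\Delta/m.
\end{equation}

To make the vertices exchangeable, we discard the edge containing the extra half-edge, if there is one, before erasing. We restore it at the end of the proof. Let $\cN_v$ and $\hat D_v=|\cN_v|$ be the neighborhood and the degree of $v$ in the resulting simple graph.

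\begin{lemma}\label{lem:erase}
W.h.p., every vertex $j$ satisfies $0\le D_j-\hat D_j\le\frac2\gamma\big(2+D_j/\log n\big)$. In particular, w.h.p.\ every vertex with $\hat D_j\in I$ has $D_j\le K$.
\end{lemma}
\begin{proof}
Fix degrees in $\cG$, and pair the half-edges of $j$ one at a time. Call a step wasted if it gives $j$ no new neighbor. There are at most $D_j$ steps, and by~\eqref{eq:light} each is wasted with conditional probability at most $\rho$. So at least $x$ steps are wasted with probability at most $2^{D_j}\rho^x$. For $x=(2+D_j/\log n)/\gamma$ this is at most $n^{-2}$. A wasted step uses at most two half-edges of $j$, and a union bound over $j$ finishes the proof.
\end{proof}

\subsection{Listing the potential neighbors}
Take the half-edges of a regular list, possibly with up to $K$ of them removed, and order them uniformly at random. Let $\sigma=(j_1,j_2,\dots)$ list their distinct owners in order of first appearance. With $D$ independent of the ordering, let $R$ be the number of distinct owners of the first $D$ half-edges if $D\le K$, and let $R=\infty$ otherwise. For a set $U$ of vertices in the list, put $q_U=\prod_{j\in U}q_j$, with $q_\emptyset=1$.

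The sequence $\sigma$ is a size-biased permutation, a standard tool for exploring random graphs~\cite{aldous}. Part (a) below is an elementary case of the classical approximation of its inclusion probabilities~\cite{rosen}.

\begin{lemma}\label{lem:urn}
The following estimates hold uniformly in $l$, $U$ and $\sigma$.
\begin{enumerate}[label=(\alph*)]
\item If $l\in I$ and $|U|\le2$, then $\pp(U\subset\{j_1,\dots,j_l\})\le(1+o(1))\,|U|!\,q_U$. Equality holds if $|U|\le1$ and no half-edge was removed.
\item $\pp(R=l\mid\sigma)$ is $O(k^{-\tau})$ for all integers $l\ge k_--1$, and is $p(l)+o(k^{-\tau})$ for $l\in I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $j$ own $d_j\le D_j$ of the half-edges. Given $j_1,\dots,j_{i-1}\ne j$ with $i\le l$, the probability that $j_i=j$ is $d_j$ divided by the number of half-edges with unseen owners. By~\eqref{eq:light}, this is $(1+o(1))d_j/(\mu n)=o(1)$. So $j$ is among the first $l$ owners with probability
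\[
1-\me^{-(1+o(1))kd_j/(\mu n)}=(1+o(1))\big(1-\me^{-kd_j/(\mu n)}\big),
\]
where the equality is uniform because $1-\me^{-x}$ is increasing and concave. If $|U|=2$, choose which vertex of $U$ appears first and apply the upper bound twice.

(b) Let $T_i$ be the position at which $j_i$ first appears, with $T_0=0$. By~\eqref{eq:light}, $T_{K+1}$ exists. Suppose that some initial positions have been revealed and show at most $K$ owners. By~\eqref{eq:light}, the next position repeats an owner with probability at most $\rho$. This remains true given $\sigma$. Indeed, the rest of $\sigma$ depends only on the relative order of the half-edges with unseen owners, which is independent of the set of positions they occupy. Therefore
\begin{equation}\label{eq:gap}
\ee[T_{i+1}-T_i-1\mid\sigma]\le\rho+\rho^2+\dots\le2\rho\qquad(0\le i\le K).
\end{equation}
We may assume $l\le K$. Then $R=l$ exactly when $T_l\le D<T_{l+1}$ and $D\le K$. Since $T_l\ge l$, and $p(d)=O(k^{-\tau})$ for all $d\ge k_--1$, we obtain from~\eqref{eq:gap} that
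\[
\pp(R=l\mid\sigma)=\ee\big[p(T_l)\one_{\{T_l\le K\}}\mid\sigma\big]+O(\rho k^{-\tau}).
\]
This gives the first claim. Now let $l\in I$. By \eqref{eq:gap} and Markov's inequality, $T_l\le l+\sqrt\rho\,k\le K$ with conditional probability $1-O(\sqrt\rho)$. On this event $p(T_l)=p(l)+o(k^{-\tau})$, because either $T_l=l$, or $k\ge\rho^{-1/2}$ and \eqref{eq:tail} applies.
\end{proof}

We now transfer these estimates to the graph. Let $\cE_v=\{\hat D_v\in I,\ D_v\le K\}$. Let $\pp_r$ and $\ee_r$ denote probability and expectation given $(D_j)_{j>r}$, so that $D_1,\dots,D_r$ remain random.

\begin{lemma}\label{lem:two}
Let $r\in\{1,2\}$, let $(D_j)_{j>r}$ be regular, and let $U_1,\dots,U_r\subset\{r+1,\dots,n\}$ have at most two elements each. Then, uniformly,
\[
\pp_r\big(\cE_v\text{ and }U_v\subset\cN_v\text{ for all }v\le r\big)\le(1+o(1))\prod_{v\le r}p(I)\,|U_v|!\,q_{U_v}.
\]
Equality holds if $r=1$ and $|U_1|\le1$.
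\end{lemma}
\begin{proof}
Call the half-edges of the vertices $j>r$, without the extra one, the \emph{pool}. Order the pool uniformly, independently of $D_1,\dots,D_r$. Block $1$ consists of its first $K$ half-edges, and block $2$ of the next $K$. Let $R_v$ be the number of distinct owners of the first $D_v$ half-edges of block $v$, with $R_v=\infty$ if $D_v>K$.

When $D_1,\dots,D_r\le K$, we pair the half-edges of $1,\dots,r$ in two rounds. First we choose their partners one at a time, but when a partner lies in the pool we record only that fact. Then we attach the pool-bound half-edges of each $v$ to an initial segment of block $v$. By symmetry, this gives the correct law.

The first round has at most $2K$ steps, and each misses the pool with conditional probability at most $3K/(\mu n)$. Drive these steps by independent uniform variables. Then the number of half-edges of $1,\dots,r$ that miss the pool is at most a variable $J$, independent of $D_1,\dots,D_r$ and of the ordering, with $J/2\sim\mathrm{Bin}(2K,3K/(\mu n))$. By~\eqref{eq:m}, $k^2/n\le k^\tau/n\asymp w/m=o(w)$. As $w\ge1$, it follows that
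\begin{equation}\label{eq:J}
\ee[J^2]=O\big(k^2/n+(k^2/n)^2\big)=o(w^2).
\end{equation}

The neighbors of $v$ in the pool are the first $l$ distinct owners in block $v$, for some $l\in[R_v-J,R_v]$. There is at most one further neighbor, and only if $r=2$ and $J\ge1$. So the event in the lemma implies, for each $v\le r$, the event
\[
\cB_v=\big\{k_--\min(J,1)\le R_v\le k_++J,\ \text{ $U_v$ is among the first $k_+$ distinct owners in block $v$}\big\}.
\]
By Lemma~\ref{lem:urn} and~\eqref{eq:m}, the probability of $\cB_v$ given $J$ is at most
\[
\big(1+o(1)+O(J/w)\big)\,p(I)\,|U_v|!\,q_{U_v}.
\]
For $v=2$ this bound also holds given $D_1$ and block $1$, since that conditioning just removes $K$ half-edges from the pool. We may therefore multiply the bounds. Averaging over $J$ with~\eqref{eq:J} proves the inequality.

If $r=1$, the event in the lemma occurs whenever $k_-+J\le R_1\le k_+$ and $U_1\subset\{j_1,\dots,j_{k_-}\}$. For $|U_1|\le1$, Lemma~\ref{lem:urn} shows that this has probability at least $(1-o(1)-O(\ee[J]/w))\,p(I)q_{U_1}$. Together with~\eqref{eq:J}, this gives equality.
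\end{proof}

\subsection{The second moment}
\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $S_v=\sum_{j\in\cN_v}D_j$. We expand these sums and apply Lemma~\ref{lem:two} and~\eqref{eq:slarge}. For regular lists, this gives
\begin{align*}
\ee_1[\one_{\cE_1}S_1]&=(1+o(1))\,p(I)\,s_1,\\
\ee_1[\one_{\cE_1}S_1^2]&\le(1+o(1))\,p(I)\,(2s_1^2+\Delta s_1)=o(m)\,p(I)\,s_1^2,\\
\ee_2[\one_{\cE_1\cap\cE_2}S_1S_2]&\le(1+o(1))\,p(I)^2(s_2+K)^2=(1+o(1))\,p(I)^2s_2^2.
\end{align*}
The term $K$ in the last line accounts for a possible edge between $1$ and $2$.

Put $Y_v=S_v/s$ on $\cG\cap\cE_v$, and $Y_v=0$ elsewhere. When $D_1,\dots,D_r\le K$ we have $s_r\le s\le s_r+2K$. So by \eqref{eq:sandwich} and~\eqref{eq:slarge}, averaging over the lists yields
\[
\ee[Y_1]=(1+o(1))\,p(I),\qquad\ee[Y_1^2]=o(m)\,p(I),\qquad\ee[Y_1Y_2]\le(1+o(1))\,p(I)^2.
\]
The same three estimates hold for $X_v=\one_{\cG\cap\cE_v}$, by Lemma~\ref{lem:two} with empty sets $U_v$ and because $m\to\infty$. By exchangeability, both $\sum_vX_v$ and $\sum_vY_v$ have mean $(1+o(1))m$ and variance $o(m^2)$. By Lemma~\ref{lem:erase}, w.h.p.\ $X_v=\one_{\{\hat D_v\in I\}}$ for all $v$. Chebyshev's inequality now gives
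\begin{equation}\label{eq:done}
|M|=(1+\op(1))\,m,\qquad\sum_{v\in M}S_v=(1+\op(1))\,ms.
\end{equation}

Next we restore the discarded edge. It joins $n$ to a vertex $u$ chosen with probability proportional to its sampled degree. Since $\mu<\infty$, both $D_n$ and $D_u$ are $O_{\pp}(1)$. The left-hand sides in~\eqref{eq:done} change by at most $2$ and $(D_n+D_u+1)\Delta$ respectively, and the latter is $\op(ms)$ by~\eqref{eq:slarge}. So \eqref{eq:done} holds for $G_n$.

Finally, by Lemma~\ref{lem:erase}, w.h.p.\ $\deg_{G_n}(j)=(1+o(1))D_j+O(1)$ uniformly in $j$. The double sum in~\eqref{eq:a} has at most $2k|M|$ terms. Hence $a_{\varepsilon_n}(k,G_n)=(1+\op(1))s/k+O_{\pp}(1)$, and $s/k\to\infty$ on $\cG$ by~\eqref{eq:slarge}.
\end{proof}

\section{Windows that are too narrow}\label{sec:narrow}
The proof of Theorem~\ref{thm:main} is complete. We close by showing that the last condition in~\eqref{eq:window} cannot be omitted from part (i). Suppose that $\varepsilon_n\to0$ and $m\to\infty$, but $km\ll n/b$. An example is $\tau=2.9$, $k=\lceil n^{0.3}\rceil$ and $\varepsilon_n=1/(2k)$, for which $m\asymp n^{0.13}$ and $n/b=n^{9/19}$.

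The omitted condition was used only to get $s_r\gg\Delta/m$. So with $k+\sqrt n\ll\beta\ll b$, the three lemmas and $|M|=(1+\op(1))m$ remain valid. By~\eqref{eq:m} we have $k\to\infty$, so w.h.p.\ the discarded edge does not touch $M$. For any $f\ge0$, Lemma~\ref{lem:two} and $q_j\le kD_j/(\mu n)$ give
\[
\ee\Big[\sum_vX_v\sum_{j\in\cN_v}f(D_j)\Big]=O\big(km\,\ee[Df(D)]\big).
\]
Fix $\eta>0$. For $f(x)=\one_{\{x>\eta b\}}$ the right-hand side is $O(\eta^{2-\tau}kmb/n)=o(1)$. Thus w.h.p.\ no vertex of $M$ has a neighbor $j$ with $D_j>\eta b$. For $f(x)=x\one_{\{x\le\eta b\}}$ it is $O(km(\eta b)^{3-\tau})$. Since $\eta$ is arbitrary, Markov's inequality gives $a_{\varepsilon_n}(k,G_n)/n^{(3-\tau)/(\tau-1)}\plim0$. Such a window is non-empty, but it has too few edges to reach the hubs that produce the stable limit.

\end{document}
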